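\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbf T}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
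\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title[Stability along irregular isomonodromy times]{Stability of bundles along irregular isomonodromy times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can an irreducible connection with a generic irregular pole be deformed isomonodromically onto a semistable bundle, as asserted by Biswas--Heu--Hurtubise?
We show that the answer is negative, by a parity obstruction in genus one.
In the other direction, for a simple group $G$ and Zariski-dense monodromy, we prove that the Kodaira--Spencer map of the deformation on any fixed curve has maximal rank up to an error of $6\dim G$.
The assertion then holds, with its codimension bounds, as soon as one pole has large order; and for each $G$ its generic form can fail only for finitely many values of the genus and the pole orders.
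\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

An isomonodromic deformation of a meromorphic connection keeps its monodromy and Stokes data constant, but it changes the holomorphic bundle on which the connection lives.
On the Riemann sphere, the times at which this bundle is trivial are those at which the inverse monodromy problem can be solved with the prescribed exponents~\cite{JMU,Mal}.
In higher genus the natural substitute for triviality is semistability, and one asks whether it holds at a general time.

For irreducible connections of rank two the answer is positive, by work of Bolibruch~\cite{Bol} on Fuchsian systems and of Heu~\cite{Heu} in any genus and with poles of any order.
Biswas--Heu--Hurtubise stated an extension to all complex reductive groups, first for logarithmic connections~\cite{BHH1}, and then for irregular ones with regular semisimple leading coefficients~\cite[Thm.~1.3]{BHH2}.
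For irreducible monodromy, in genus $g \geq 1$, their assertion is the following.
\begin{quote}
$(\ast)$ \emph{In the space of times, the bundle is semistable outside an analytic subset of codimension at least $g$; if $g \geq 2$, it is stable outside an analytic subset of codimension at least $g-1$.}
\end{quote}

Landesman--Litt~\cite{LL} found that the proofs are erroneous, and constructed irreducible flat bundles which never become semistable.
They also recovered generic semistability for regular singularities and rank less than $2\sqrt{g+1}$; recently Ramirez-Cote~\cite{RC} obtained stability, again for regular singularities, in rank less than $2\sqrt g$.

The counterexamples of~\cite{LL} have genus at least two and no poles.
So they leave undecided the case that~\cite{BHH2} was written for, where an irregular pole is actually present.
This case is different in nature, because the coefficients of the irregular type are additional times, whose number grows with the rank of the group.

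\vspace{5pt}

Here we show that $(\ast)$ is false in the irregular case as well, and that for Zariski-dense monodromy it becomes true when the pole has large order.
The positive result needs no inequality between the rank and the genus, and no deformation of the curve.

The counterexample uses a duality covering the involution $z \mapsto -z$.
Near the pole this is the symmetry familiar from Dubrovin's theory of Frobenius manifolds~\cite{Dub}; globally it gives anti-invariant bundles, akin to those of~\cite{Zel}.
For the positive results we differentiate a Higgs field along the isomonodromy flows, and count its derivatives with Riemann--Roch.
Raising pole orders along commuting flows is the mechanism of Baker--Akhiezer modules~\cite{Kri,Nak}, and the count is in the spirit of zero estimates for linear differential equations~\cite{BB}.

\subsection*{Plan of the paper and main results}

In \S~\ref{sec:times} we describe the space $B$ of times on a fixed curve, and the Kodaira--Spencer map $\rho_t \colon T_tB \to H^1(\ad E_t)$ of the underlying family of bundles.

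In \S~\ref{sec:genus_one} we disprove $(\ast)$.

\begin{theorem*}[Cf.~Thm.~\ref{thm:counterexample}]
Let $n \geq 10$ be congruent to $2$ modulo $4$.
Every elliptic curve carries a rank-$n$ connection with Zariski-dense monodromy in $\GL_n(\CC)$, whose only pole is a double pole with regular semisimple leading coefficient, and such that no isomonodromic deformation has a semistable underlying bundle.
\end{theorem*}

From \S~\ref{sec:raising} on the group $G$ is simple.
That section contains the main estimate, and in \S~\ref{sec:rank} we apply it to $\rho_t$.
The next two statements concern connections with Zariski-dense monodromy and at least one irregular pole, all irregular poles having regular semisimple leading coefficient.

\begin{theorem*}[Cf.~Thm.~\ref{thm:rank}]
On any fixed curve, and for general $t \in B$, either $\rho_t$ is surjective or its kernel has dimension less than $6\dim G$.
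It is surjective if $\dim B \geq (g+5)\dim G$.
\end{theorem*}

Surjectivity requires $\dim B \geq (g-1)\dim G$, so the threshold is optimal up to a term which depends only on $G$.

Finally in \S~\ref{sec:stability} we return to stability.
Denote by $h$ the Coxeter number of $G$.

\begin{theorem*}[Cf.~Thm.~\ref{thm:stability} and Cor.~\ref{cor:finite}]
If one pole has Poincar\'e rank at least $7g(h+1)$ then $(\ast)$ holds, even when only the irregular type at that pole is varied.
Moreover, given $G$, for all but finitely many values of the genus and of the list of pole orders the general deformation is semistable if $g = 1$, and stable if $g \geq 2$.
\end{theorem*}

The standard facts that we quote are listed in \S~\ref{sec:background}, and three auxiliary lemmata are proven in \S~\ref{sec:postponed}.

\section{Times and Higgs fields}
\label{sec:times}

Let $X$ be a compact connected Riemann surface of genus $g$, with canonical bundle $K$.
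Let $G$ be a connected complex reductive group, $\fg$ its Lie algebra, $\ft \subseteq \fg$ a Cartan subalgebra, and $\Phi$ the root system.
Write
\[
r \coloneqq \dim \ft \, , \qquad N \coloneqq \dim G = r + |\Phi| \, ,
\]
and fix a nondegenerate invariant symmetric form $\langle \cdot,\cdot \rangle$ on $\fg$.

Consider a meromorphic connection $\nabla$ on a holomorphic principal $G$-bundle $E \to X$, with poles $a_1,\dots,a_m$ of exact orders $p_1+1,\dots,p_m+1$.
The integer $p_i \geq 0$ is the Poincar\'e rank at $a_i$.

\begin{definition}
The connection is \emph{generic irregular} if $p_1 \geq 1$, and if its leading coefficient at $a_i$ is regular semisimple whenever $p_i \geq 1$.
\end{definition}

All connections below are of this kind.
Choose a coordinate $w_i$ around each pole, let the pole move to the point $w_i = c_i$, and set $z_i \coloneqq w_i - c_i$.
If $p_i \geq 1$ the irregular type is
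\[
Q_i = \sum_{j=1}^{p_i} A_{ij} z_i^{-j} \, , \qquad A_{ij} \in \ft \, ,
\]
with $A_{ip_i}$ regular.
Let $B$ be a small polydisc in the variables $c_i$ and $A_{ij}$, centred at their initial values.
It has dimension
\begin{equation}
\label{eq:d}
d \coloneqq \sum_{i=1}^m (1 + rp_i) \, .
\end{equation}

The isomonodromic deformation over $B$ is a $G$-bundle on $X \times B$, with a flat meromorphic connection having poles along the divisors $z_i = 0$ (cf.~\cite{JMU,Mal,Boa1,Boa2}).
We still denote the connection by $\nabla$, and write $(E_t,\nabla_t)$ for the restriction to $X \times \{t\}$.
Along an irregular pole there is a formal trivialisation, with coefficients holomorphic on $B$, in which
\begin{equation}
\label{eq:normal_form}
\nabla = \dd - \dd Q_i - \Lambda_i \frac{\dd z_i}{z_i} \, .
\end{equation}
Here $\dd$ is the differential in all the variables, and $\Lambda_i \in \ft$ is constant.
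Along a simple pole there is a holomorphic trivialisation in which
\begin{equation}
\label{eq:tame_form}
\nabla = \dd - \Lambda_i(z_i) \frac{\dd z_i}{z_i} \, ,
\end{equation}
for a holomorphic $\fg$-valued function $\Lambda_i$ of one variable, with $\Lambda_i(0) \neq 0$.

Letting the complex structure of $X$ vary too, and passing to the universal cover, yields the connected manifold $\TT$ of all times, to which $(\ast)$ refers (cf.~\cite[\S~2]{BHH2}).

\vspace{5pt}

A \emph{Higgs field} is a section $\phi$ of $\ad E_t \otimes K$.
At an irregular pole we expand $\phi/\dd w_i$ in the trivialisation~\eqref{eq:normal_form}, and decompose it along $\fg = \ft \oplus \bigoplus_\Phi \fg_\alpha$.
After choosing root vectors this gives formal series $\phi_\ft$ and $\phi_\alpha$, with coefficients in $\ft$ and $\CC$ respectively.
The same notation applies to sections of $\ad E_t$.

By Serre duality, holomorphic Higgs fields are the linear forms on the target of the Kodaira--Spencer map
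\[
\rho_t \colon T_tB \longrightarrow H^1(X,\ad E_t) \, .
\]

\begin{lemma}
\label{lem:cokernel}
A holomorphic Higgs field $\phi$ annihilates the image of $\rho_t$ if and only if at each pole
\begin{equation}
\label{eq:conditions}
\begin{cases}
\phi_\ft = O(z_i^{p_i}) \ \text{ and } \ \langle A_{ip_i},\phi_\ft \rangle = O(z_i^{p_i+1}) \, , & \text{if } p_i \geq 1 \, , \\
\langle \Lambda_i(0),\phi(a_i) \rangle = 0 \, , & \text{if } p_i = 0 \, .
\end{cases}
\end{equation}
It annihilates the images of the variations of $A_{i1},\dots,A_{ip_i}$ if and only if $\phi_\ft = O(z_i^{p_i})$.
\end{lemma}

\begin{proof}
Let $v$ be a constant vector field on $B$.
The connection lifts it holomorphically to the bundle away from the poles, and in the above trivialisations $\nabla_v = \partial_v - \Omega_i(v)$.
So, up to sign, $\rho_t(v)$ is the class of the principal parts of the $\Omega_i(v)$; these are unaffected by the use of a formal trivialisation.
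Its pairing with $\phi$ is $\sum_i \Res_{a_i} \langle \phi,\Omega_i(v) \rangle$.

If $v$ is a time attached to $a_i$ then $\Omega_k(v) = 0$ for $k \neq i$.
If $v$ varies $A_{ij}$ in the direction $u \in \ft$ then $\Omega_i(v) = uz_i^{-j}$.
If $v$ varies $c_i$ then $\Omega_i(v) = -\partial_{z_i}Q_i - \Lambda_i/z_i$, with $Q_i = 0$ at a simple pole.
Computing the residues gives the statement.
\end{proof}

The conditions~\eqref{eq:conditions} at $a_i$ define a subsheaf of $\ad E_t \otimes K$ of colength $1 + rp_i$.

\section{Genus one}
\label{sec:genus_one}

In this section $G = \GL_n(\CC)$, and we work with vector bundles on $X = \CC/(\ZZ + \tau\ZZ)$.
Let $z$ be the coordinate of $\CC$, $a \in X$ the origin, and $\sigma$ the involution $z \mapsto -z$.

\begin{definition}
A \emph{skew duality} on a vector bundle $E \to X$ is a perfect pairing $b \colon E \otimes \sigma^*E \to \cO_X(a)$ such that
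\begin{equation}
\label{eq:skew}
b_{-x}(s',s) = -b_x(s,s') \, , \qquad x \neq a \, , \quad s \in E_x \, , \quad s' \in E_{-x} \, .
\end{equation}
\end{definition}

Such a bundle has slope $1/2$.
In a holomorphic frame around $a$ the matrix of $b$ is $\Gamma(z)/z$, with $\Gamma$ holomorphic and invertible, and~\eqref{eq:skew} reads $\Gamma(-z)^{\mathsf T} = \Gamma(z)$.
Hence the residue of $b$ is a nondegenerate \emph{symmetric} form on $E_a$.

\subsection{Parity obstruction}

\begin{proposition}
\label{prop:parity}
A semistable bundle with a skew duality has rank divisible by $4$.
\end{proposition}

\begin{proof}
Let $E \neq 0$ be such a bundle, and $F \subseteq E$ a stable subbundle of slope $1/2$.
By~(F2) of \S~\ref{sec:background} it has rank $2$ and degree $1$.
We claim that $b$ vanishes on $F \otimes \sigma^*F$.

Otherwise $b$ gives a nonzero map $F \to \sigma^*F^\vee \otimes \cO_X(a)$ between stable bundles of the same slope, which is an isomorphism.
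Then the residue of $b$ is nondegenerate and symmetric on $F_a$, and we can choose a nonisotropic line $l \subseteq F_a$.
The sections of $F$ whose value at $a$ lies in $l$ form a bundle of rank $2$ and degree $0$.
By~(F2) it is not stable, so it contains a line bundle $L$ of nonnegative degree.
Since $F$ is stable, $L$ has degree $0$ and is saturated in $F$; thus $L_a = l$.
Now $L \otimes \sigma^*L$ is trivial, so the restriction of $b$ to it is an elliptic function with exactly one pole, which is simple.
This is impossible, and the claim follows.

Therefore $F$ lies in the kernel $F^\perp$ of the surjection $E \to \sigma^*F^\vee \otimes \cO_X(a)$.
Left and right orthogonals agree by~\eqref{eq:skew}, so $F^\perp/F$ inherits a skew duality.
It has rank $\rk E - 4$, and it is semistable or zero, because semistable bundles of slope $1/2$ form an abelian category.
We conclude by induction.
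\end{proof}

\subsection{Monodromy data}

\begin{lemma}
\label{lem:dense}
Let $n \geq 8$ be even, and $\omega$ a symplectic form on $\CC^n$.
There are two $\omega$-self-adjoint matrices $M_1,M_2 \in \GL_n(\CC)$ which generate a Zariski-dense subgroup.
\end{lemma}

\begin{proof}
See \S~\ref{sec:postponed}.
\end{proof}

Take as base point $x_0 = (1+\tau)/2$, which is fixed by $\sigma$.
The group $\pi_1(X \setminus \{a\},x_0)$ is free on the two straight loops in the directions $1$ and $\tau$, and $\sigma$ inverts both.
Let $\mathbb V$ be the local system with monodromies $M_1$ and $M_2$ along them.

Self-adjointness means $\omega(M_ks,M_k^{-1}s') = \omega(s,s')$, so $\omega$ extends to a flat perfect pairing
\[
b \colon \mathbb V \otimes \sigma^*\mathbb V \longrightarrow \CC \, .
\]
It satisfies~\eqref{eq:skew} at $x_0$, and hence everywhere on $X \setminus \{a\}$.

Let now $W$ be the space of flat sections of $\mathbb V$ on the universal cover of a punctured disc around $a$.
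It carries the monodromy operator $(Ms)(z) \coloneqq s(e^{2\pi\ii}z)$, and the nondegenerate bilinear form
\[
\beta(s,s') \coloneqq b \bigl( s(z),s'(e^{\pi\ii}z) \bigr) \, ,
\]
which does not depend on $z$.
By~\eqref{eq:skew} we have
\begin{equation}
\label{eq:beta}
\beta(s',s) = -\beta(Ms,s') \, .
\end{equation}
The operator $M$ is conjugate to a commutator of $M_1$ and $M_2$, so $M \neq 1$, and $\beta$ is not alternating.

\begin{lemma}
\label{lem:triangular}
A nondegenerate complex bilinear form which is not alternating has, in a suitable basis, a unipotent upper triangular Gram matrix.
\end{lemma}

\begin{proof}
See \S~\ref{sec:postponed}.
\end{proof}

Choose such a basis $y = (y_1,\dots,y_n)$ of $W$, with Gram matrix $S$.
Define two more bases by
\[
\beta(y_i,y'_j) = \delta_{ij} \, , \qquad \beta(y'_i,y''_j) = \delta_{ij} \, .
\]
The Gram matrix of $y'$ is $(S^{-1})^{\mathsf T}$.
Writing bases as rows, and using~\eqref{eq:beta} for the last identity, we find
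\begin{equation}
\label{eq:bases}
y = y'S \, , \qquad y' = y''(S^{-1})^{\mathsf T} \, , \qquad My'' = -y \, .
\end{equation}

\subsection{The irregular pole}

\begin{theorem}
\label{thm:counterexample}
Let $n \geq 10$ be congruent to $2$ modulo $4$.
There is a generic irregular connection of rank $n$ on $X$, with a single pole, of order two, and with Zariski-dense monodromy in $\GL_n(\CC)$, such that $E_t$ is not semistable for any $t \in \TT$.
\end{theorem}

\begin{proof}
Let $U = \diag(u_1,\dots,u_n)$, with $\operatorname{Re} u_1 > \dots > \operatorname{Re} u_n$.
For small $\varepsilon > 0$ consider the following holomorphic frames of $\mathbb V \otimes \cO$:
\begin{align*}
f &\coloneqq y \, z^{-1/2} e^{-U/z} \, , & -\varepsilon &< \arg z < \pi + \varepsilon \, , \\
f' &\coloneqq y' z^{-1/2} e^{-U/z} \, , & \pi - \varepsilon &< \arg z < 2\pi + \varepsilon \, .
\end{align*}
By~\eqref{eq:bases}, near the negative real axis $f = f' \, e^{U/z} S e^{-U/z}$.
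Near the positive real axis $f' = f \, e^{U/z} (S^{-1})^{\mathsf T} e^{-U/z}$, because the sign in $My'' = -y$ cancels the monodromy of $z^{-1/2}$.
By the ordering of the $u_i$, both transition matrices differ from the identity by exponentially small terms.

The Malgrange--Sibuya theorem~(F3) gives matrices $F$ and $F'$ on slightly smaller sectors, with a common asymptotic expansion $1 + O(z)$, such that $fF$ and $f'F'$ glue to a frame on a punctured disc.
Use this frame to extend $\mathbb V \otimes \cO$ to a bundle $E$ on $X$.

In the frames $f$ and $f'$ the connection is $\dd - \dd(U/z) - \dd z/2z$.
Thus in the glued frame its matrix is single-valued with an asymptotic Laurent expansion, so it is meromorphic.
It has the normal form~\eqref{eq:normal_form} with $Q = U/z$ and $\Lambda = 1/2$.
The bases $y$ and $y'$ are its canonical solutions on the two sectors, and its Stokes matrices are those in~\eqref{eq:bases}.

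Next, for $0 \leq \arg z \leq \pi$, we compute
\[
b \bigl( f_i(z),f'_j(e^{\pi\ii}z) \bigr) = \delta_{ij} \, z^{-1/2} e^{-u_i/z} (e^{\pi\ii}z)^{-1/2} e^{u_i/z} = -\ii \, \delta_{ij}/z \, .
\]
So in the glued frame the matrix of $zb$ tends to $-\ii$ times the identity on the closed upper half-disc.
By~\eqref{eq:skew} it does so on the lower one too.
Hence it extends holomorphically and invertibly at $a$, and $b$ is a skew duality on $E$.
By Prop.~\ref{prop:parity}, $E$ is not semistable.

Finally, the times are $\tau$ and $U$.
The real-linear identifications of the tori commute with $\sigma$, so $\mathbb V$, $b$, $y$ and $y'$ can be kept constant while $(\tau,U)$ varies in a small open set.
The resulting connections have the same monodromy, Stokes matrices and exponent $\Lambda$: they form the isomonodromic deformation over an open subset of $\TT$.
None of their bundles is semistable, and by~(F1) the same holds on the whole of the connected manifold $\TT$.
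\end{proof}

\section{Raising the pole order}
\label{sec:raising}

From now on $G$ is simple, and we make the following assumption.
\begin{quote}
(H) \emph{For every time $t$, the connection induced on $\ad E_t$ preserves no nonzero proper subbundle.}
\end{quote}
This holds when the monodromy is Zariski-dense in $G$, since $\fg$ is an irreducible $G$-module.
We abbreviate $a \coloneqq a_1$, $p \coloneqq p_1$ and $z \coloneqq z_1$, and take the components $\phi_\ft$ and $\phi_\alpha$ at this pole.

\subsection{Root components}

\begin{lemma}
\label{lem:components}
If $\xi$ is a nonzero meromorphic section of $\ad E_t$, or of $\ad E_t \otimes K$, then $\xi_\alpha \neq 0$ for all $\alpha \in \Phi$.
\end{lemma}

\begin{proof}
Dividing by a meromorphic $1$-form reduces the second case to the first.
The meromorphic sections with $\xi_\alpha = 0$ form a vector space over $\CC(X)$.
It is preserved by $\nabla_t$, because~\eqref{eq:normal_form} preserves the root space decomposition.
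It is a proper subspace, because a meromorphic section can take any prescribed value at $a$.
By~(H) it vanishes.
\end{proof}

Let $\CC^\Phi$ be the space of functions on the set of roots, and $P_k \subseteq \CC^\Phi$ the space of restrictions of homogeneous polynomials of degree $k$ on $\ft^\vee$.

\begin{lemma}
\label{lem:separation}
For $k \geq 5$, the space $P_k$ consists of all functions with $f(-\alpha) = (-1)^k f(\alpha)$.
\end{lemma}

\begin{proof}
If $\alpha$ and $\gamma$ are nonproportional roots, then $4(\gamma,\alpha)^2/(\alpha,\alpha)(\gamma,\gamma)$ lies in $\{0,1,\kappa\}$, where $\kappa = 3$ in type $G_2$ and $\kappa = 2$ otherwise.
For $\gamma = \pm\alpha$ it equals $4$.
Hence the degree-$k$ polynomial
\[
\gamma \longmapsto (\gamma,\alpha)^{k-4} \prod_{s \in \{1,\kappa\}} \bigl( 4(\gamma,\alpha)^2 - s(\alpha,\alpha)(\gamma,\gamma) \bigr)
\]
is nonzero at $\pm\alpha$, and vanishes at every other root.
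\end{proof}

\subsection{The main estimate}

Fix a connected locally closed submanifold $Z \subseteq B$, an integer $q \geq 0$, and a subset $I \subseteq \{2,\dots,m\}$.
Set
\[
\ell \coloneqq rq + \sum_{i \in I} (1 + rp_i) \, .
\]

\begin{definition}
An \emph{admissible field} is a family $\psi$ of Higgs fields on $X \times Z$, meromorphic along $z = 0$ and holomorphic elsewhere, such that $\psi_\ft = O(z^q)$ at $a$, and such that~\eqref{eq:conditions} holds at $a_i$ for all $i \in I$.

A \emph{raising operator}, of \emph{weight} $j \geq 1$ and \emph{symbol} $u \in \ft$, is a $\CC$-linear endomorphism $D$ of the space of admissible fields with the following property.
For any root $\alpha$, integer $k$, and holomorphic function $f$ on $Z$,
\[
\psi_\alpha = f z^k + O(z^{k+1}) \quad \Longrightarrow \quad (D\psi)_\alpha = \alpha(u) f z^{k-j} + O(z^{k-j+1}) \, .
\]
\end{definition}

Given a collection of raising operators, let $R_j \subseteq \CC^\Phi$ be the span of the functions $\alpha \mapsto \alpha(u_1) \cdots \alpha(u_k)$, where $u_1,\dots,u_k$ are the symbols of operators in the collection whose weights add up to $j$.
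Repetitions are allowed.
The \emph{defect} of the collection is
\[
\delta \coloneqq \sum_{j \geq 1} \bigl( |\Phi| - \dim R_j \bigr) \, .
\]

\begin{proposition}
\label{prop:estimate}
Suppose there are $c \geq 1$ admissible fields which are holomorphic on $X \times Z$, and linearly independent on $X \times \{t\}$ for all $t \in Z$.
Then
\[
c + \ell \leq (g-1)N + \delta \, .
\]
\end{proposition}

\begin{proof}
For $\alpha \in \Phi$ let $\nu_\alpha \geq 0$ be the least power of $z$ which occurs, with a coefficient not identically zero on $Z$, in the $\alpha$-component of one of the given fields.
It is finite by Lem.~\ref{lem:components}.
A general linear combination $\phi$ of these fields, with constant coefficients, satisfies
\[
\phi_\alpha = f_\alpha z^{\nu_\alpha} + O(z^{\nu_\alpha+1}) \, , \qquad f_\alpha \not\equiv 0 \, ,
\]
for all roots.
Choose $t \in Z$ at which no $f_\alpha$ vanishes.

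For $j \geq 0$ let $V_j$ be the sheaf of meromorphic sections $\psi$ of $\ad E_t \otimes K$ which are holomorphic away from $a$, satisfy~\eqref{eq:conditions} at $a_i$ for $i \in I$, and at $a$ satisfy
\[
\psi_\ft = O(z^q) \, , \qquad \psi_\alpha = O(z^{\nu_\alpha - j}) \quad \text{for all } \alpha \in \Phi \, .
\]
This is a vector bundle of rank $N$ on $X$.
Since $\ad E_t$ has degree zero, Riemann--Roch gives
\begin{equation}
\label{eq:chi}
\chi(V_j) = (g-1)N - \ell - \sum_\Phi \nu_\alpha + j|\Phi| \, .
\end{equation}

First we bound $h^0(V_j)$ from below.
By the choice of the $\nu_\alpha$ one has $h^0(V_0) \geq c$.
For $j \geq 1$ consider the linear map $H^0(V_j) \to \CC^\Phi$ whose $\alpha$-component is the coefficient of $z^{\nu_\alpha - j}$ in $\psi_\alpha$, divided by $f_\alpha(t)$.
Its kernel is $H^0(V_{j-1})$.
If $D_1,\dots,D_k$ are raising operators of total weight $j$ and symbols $u_1,\dots,u_k$, then the restriction of $D_1 \cdots D_k \phi$ to $X \times \{t\}$ is a section of $V_j$, and it is mapped to $\alpha \mapsto \alpha(u_1) \cdots \alpha(u_k)$.
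So the image contains $R_j$, and
\begin{equation}
\label{eq:lower}
h^0(V_j) \geq c + \sum_{k=1}^j \dim R_k \geq c + j|\Phi| - \delta \, .
\end{equation}

Next we show that $H^1(V_j) = 0$ for large $j$.
By Serre duality its dual is the space of meromorphic sections $\xi$ of $\ad E_t$ which pair holomorphically with all local sections of $V_j$.
These finite-dimensional spaces decrease with $j$, and their elements satisfy $\xi_{-\alpha} = O(z^{j - \nu_\alpha})$.
An element of their intersection has no root components, so it vanishes by Lem.~\ref{lem:components}.
Hence the spaces are eventually zero.

For large $j$ we thus have $h^0(V_j) = \chi(V_j)$, and the statement follows by comparing~\eqref{eq:chi} with~\eqref{eq:lower}.
\end{proof}

\subsection{Isomonodromy flows}

Because the curve is fixed, a holomorphic vector field $v$ tangent to $Z$ acts by $\nabla_v$ on families of Higgs fields over $Z$.
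Denote by $\partial_{u,j}$ the vector field on $B$ which varies $A_{1j}$ in the direction $u \in \ft$, for $1 \leq j \leq p$.

\begin{lemma}
\label{lem:flows}
\leavevmode
\begin{enumerate}
\item Suppose that $v$ is tangent to $Z$, and that it is the sum of $\partial_{u,j}$ and of a combination of fields $\partial_{u',k}$ with $k < j$, with holomorphic coefficients.
Then $-\nabla_v$ is a raising operator of weight $j$ and symbol $u$.
\item Suppose that $p = 1$, $q = 0$, and that $Z$ is open in $B$.
Then $-\nabla_{\partial/\partial c_1}$ is a raising operator of weight $2$, with regular symbol $A_{11}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near a pole $a_i$ with $i \geq 2$, in the trivialisation~\eqref{eq:normal_form} or~\eqref{eq:tame_form}, both operators just differentiate Taylor coefficients with respect to times attached to $a$.
So they create no pole there.
They also preserve the conditions~\eqref{eq:conditions}, which are linear with coefficients independent of those times.

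In the first case, \eqref{eq:normal_form} shows that at $a$
\[
-\nabla_v = -\partial_v + \ad \bigl( uz^{-j} + O(z^{1-j}) \bigr) \, ,
\]
where the argument of $\ad$ is $\ft$-valued, and $\partial_v$ differentiates the coefficients of series in $z$.
The latter operation does not lower orders, whence the claim.

In the second case $z = w_1 - c_1$ depends on the time, and
\[
-\nabla_{\partial/\partial c_1} = -\partial_{c_1} + \partial_z + \ad \bigl( A_{11}z^{-2} - \Lambda_1z^{-1} \bigr) \, ,
\]
where again $\partial_{c_1}$ differentiates coefficients.
This preserves the condition $\psi_\ft = O(1)$.
On root components, every term other than $\ad(A_{11})z^{-2}$ lowers the order by at most one.
\end{proof}

\section{Rank of the Kodaira--Spencer map}
\label{sec:rank}

By Lem.~\ref{lem:cokernel}, the dual of $\Coker \rho_t$ is the space of sections over $X \times \{t\}$ of a holomorphic vector bundle on $X \times B$.
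So its dimension is upper semicontinuous in the analytic Zariski topology.
Moreover, on a submanifold where the dimension is constant, these spaces locally have holomorphic bases, by Grauert's theorem.

\subsection{General times}

\begin{theorem}
\label{thm:rank}
Assume~\textup{(H)}.
For $t \in B$ outside a proper analytic subset, either $\rho_t$ is surjective or $\dim \Ker \rho_t \leq 6|\Phi|$.
The first alternative holds if
\[
d \geq (g-1)N + 6|\Phi| \, ,
\]
and in particular if $d \geq (g+5)N$.
\end{theorem}

\begin{proof}
Let $c$ be the minimum of $\dim \Coker \rho_t$, and suppose $c \geq 1$.
Take $I = \{2,\dots,m\}$; take $q = p$ if $p \geq 2$, and $q = 0$ if $p = 1$.
In both cases $\ell \geq d - r - 1$, by~\eqref{eq:d}.
On a suitable open subset $Z \subseteq B$, Lem.~\ref{lem:cokernel} provides $c$ admissible fields as in Prop.~\ref{prop:estimate}.

By Lem.~\ref{lem:flows} there are raising operators of weight $1$ with arbitrary symbol.
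There is also one of weight $2$ with a regular symbol $u$: use the first part of the lemma if $p \geq 2$, and the second if $p = 1$.
Hence
\[
R_j \supseteq P_j + u \cdot P_{j-2} \, ,
\]
viewing $u$ as an odd and nowhere-vanishing function on $\Phi$.
By Lem.~\ref{lem:separation}, for $j \geq 7$ the two summands are the spaces of all functions of either parity, so $R_j = \CC^\Phi$.
Further $\dim R_1 = r$ and $\dim R_2 \geq 1$, whence $\delta \leq 6|\Phi| - r - 1$.

Now Prop.~\ref{prop:estimate} yields
\[
c + d \leq (g-1)N + 6|\Phi| \, .
\]
This proves the second statement.
The first follows because $\dim \Ker \rho_t = d + c - h^1(\ad E_t)$ wherever the cokernel has dimension $c$, and $h^1(\ad E_t) \geq (g-1)N$.
\end{proof}

\subsection{Special times}

To bound codimensions we must also control the locus where the rank drops.
Let $B_a \subseteq B$ be a slice on which only the irregular type $Q_1$ varies, so that $\dim B_a = rp$, and let $\rho^a_t$ be the restriction of $\rho_t$ to $T_tB_a$.
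The remarks opening this section apply to it as well.

\begin{theorem}
\label{thm:special}
Assume~\textup{(H)}, and let $e \geq 0$ be an integer such that
\begin{equation}
\label{eq:large_pole}
rp \geq (g-1)N + 6(e+1)|\Phi| \, .
\end{equation}
Then $\rho^a_t$ is surjective outside an analytic subset of $B_a$ of codimension greater than $e$.
\end{theorem}

\begin{proof}
Since $|\Phi| = rh$ and $N = r(h+1)$, with $h \geq 2$, the hypothesis implies $p \geq 4e+4$.

Suppose that $\rho^a_t$ is nowhere surjective on a submanifold $Z \subseteq B_a$ of codimension at most $e$.
Take $q = p$ and $I = \varnothing$, so $\ell = rp$.
After shrinking $Z$, Lem.~\ref{lem:cokernel} provides a field as in Prop.~\ref{prop:estimate}, with $c = 1$.

Filter $TB_a$ by the subbundles $T_j$ spanned by the $\partial_{u,k}$ with $k \leq j$, so that $T_j/T_{j-1} = \ft$.
Shrinking $Z$ again, each $TZ \cap T_j$ has constant rank.
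The codimensions in $\ft$ of the graded pieces of $TZ$ add up to $\codim Z \leq e$.
Hence the set $J$ of indices $j$ whose graded piece is the whole of $\ft$ omits at most $e$ elements of $\{1,\dots,p\}$.
For $j \in J$, every $u \in \ft$ lifts locally to a section of $TZ \cap T_j$, and Lem.~\ref{lem:flows} gives a raising operator of weight $j$ and symbol $u$.
It follows that $R_j \supseteq P_k$ whenever $j$ is a sum of $k$ elements of $J$.

Any integer $s$ with $2e+2 \leq s \leq 4e+4$ is a sum of two elements of $J$.
Indeed it is the sum of $s - 1 \geq 2e+1$ ordered pairs from $\{1,\dots,p\}$, and each omitted element occurs in at most two of them.

Let $j_0 \leq e+1$ be the least element of $J$.
Given $j \geq 6(e+1)$, set
\[
k \coloneqq \bigl\lfloor (j - 2e - 2)/j_0 \bigr\rfloor \geq 4 \, .
\]
Both $j - kj_0$ and $j - (k-1)j_0$ lie between $2e+2$ and $4e+4$.
So $j$ is a sum of $k+2$ elements of $J$, and also of $k+1$ elements.
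By Lem.~\ref{lem:separation} we get $R_j \supseteq P_{k+1} + P_{k+2} = \CC^\Phi$.

Thus $\delta < 6(e+1)|\Phi|$, and Prop.~\ref{prop:estimate} contradicts~\eqref{eq:large_pole}.
\end{proof}

\section{Stability}
\label{sec:stability}

Given a reduction of $E_t$ to a parabolic subgroup with Lie algebra $\fp$, denote by $\mathcal N_t$ the associated vector bundle with fibre $\fg/\fp$.
It is a quotient of $\ad E_t$.

\begin{lemma}
\label{lem:reductions}
Consider a holomorphic family of $G$-bundles on compact Riemann surfaces, parametrised by a manifold $Z$, none of which is stable.
Over some nonempty open subset of $Z$ there is a holomorphic reduction to a proper parabolic subgroup such that $\mathcal N_t$ has no subsheaf of positive degree.
If none of the bundles is semistable, one can further require that $\deg \mathcal N_t < 0$.
\end{lemma}

\begin{proof}
See \S~\ref{sec:postponed}.
\end{proof}

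\subsection{Fixed curve}

\begin{theorem}
\label{thm:stability}
Assume~\textup{(H)}, and let $g \geq 1$.
\begin{enumerate}
\item If $d \geq (g+5)N$ then $E_t$ is semistable for general $t \in B$, and stable if $g \geq 2$.
\item If $p \geq 7g(h+1)$ then the locus where $E_t$ is not semistable has codimension at least $g$, and the locus where it is not stable has codimension at least $g-1$.
This holds both in $B_a$ and in $\TT$.
\end{enumerate}
\end{theorem}

\begin{proof}
Work in $B$ for the first statement, and in $B_a$ for the second.
Let $\Sigma$ be the locus where the corresponding Kodaira--Spencer map is not surjective.
In the first case it is a proper analytic subset, by Thm.~\ref{thm:rank}.
In the second case $rp \geq 7gN$, so Thm.~\ref{thm:special} applies with $e = g-1$, and $\codim \Sigma \geq g$.

Let $Y$ be an irreducible component of the nonsemistable locus, or of the nonstable one.
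If $Y \subseteq \Sigma$ there is nothing to prove.
Otherwise apply Lem.~\ref{lem:reductions} to the smooth part of $Y \setminus \Sigma$, and let $t$ lie in the resulting open subset.
The composition of the Kodaira--Spencer map with $H^1(\ad E_t) \to H^1(\mathcal N_t)$ is surjective.
It vanishes on $T_tY$, because the reduction extends along $Y$.
Therefore
\[
\codim Y \geq h^1(\mathcal N_t) \geq (g-1) \rk \mathcal N_t - \deg \mathcal N_t \, .
\]
The right-hand side is at least $g$ in the nonsemistable case, and at least $g-1$ in the nonstable case.

This proves the statements in $B$ and $B_a$.
Finally $\TT$ is locally fibred by slices of the form $B_a$, and the bounds hold on every slice, so they hold in $\TT$.
\end{proof}

\subsection{Large genus}

When the genus is large with respect to $G$, the deformations of the curve are enough.
The next proof adapts to principal bundles the method of Landesman--Litt~\cite{LL}, based on the obstruction class of~\cite{BHH1,BHH2}.

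\begin{proposition}
\label{prop:large_genus}
Assume~\textup{(H)}.
If $g > |\Phi|/2$ then $E_t$ is stable for general $t \in \TT$.
\end{proposition}

\begin{proof}
Otherwise, by~(F1), no $E_t$ is stable.
Take a reduction as in Lem.~\ref{lem:reductions} over an open subset of $\TT$, and fix a time there; let $X$ be the corresponding curve, and $\mathcal N = \mathcal N_t$.
The second fundamental form of the reduction is a meromorphic map $\Theta$ from $TX$ to $\mathcal N$, nonzero by~(H).
Let $L \subseteq \mathcal N$ be the line subbundle it spans.

Let $x \in X$ be neither a pole of the connection nor a zero of $\Theta$, and let $w$ be a coordinate centred at $x$.
Deform $X$ to first order by regluing a disc around $x$ along $w^{-1}\partial_w$, leaving the neighbourhoods of the poles unchanged.
The isomonodromic deformation reglues the bundle along the horizontal lift of this vector field.
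Since the reduction extends, the principal part of $w^{-1}\Theta(\partial_w)$ has zero class in $H^1(\mathcal N)$.

As $x$ varies these principal parts span $H^1(L)$, by Serre duality.
So the map $H^1(L) \to H^1(\mathcal N)$ vanishes, and
\[
h^0(\mathcal N/L) \geq h^1(L) \geq g - 1 - \deg L \, .
\]
On the other hand, the subsheaf of $\mathcal N/L$ generated by global sections has rank at most $\rk \mathcal N - 1$, and degree at most $-\deg L$.
A globally generated bundle contains a trivial subsheaf of full rank, so its $h^0$ is at most the sum of its rank and its degree.
Thus $g \leq \rk \mathcal N \leq |\Phi|/2$, a contradiction.
\end{proof}

\begin{corollary}
\label{cor:finite}
Assume~\textup{(H)}.
Suppose that $g = 1$ and the general $E_t$ is not semistable, or that $g \geq 2$ and the general $E_t$ is not stable, for $t \in \TT$.
Then
\begin{equation}
\label{eq:range}
g \leq |\Phi|/2 \qquad \text{and} \qquad \sum_{i=1}^m (1 + rp_i) < (g+5)\dim G \, .
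\end{equation}
For a given $G$ this leaves finitely many values of $(g;p_1,\dots,p_m)$.
\end{corollary}

\begin{proof}
By~(F1), one (semi)stable member makes the general member (semi)stable.
Now apply Thm.~\ref{thm:stability} and Prop.~\ref{prop:large_genus}.
\end{proof}

\begin{remark}
Exceptions do occur.
The $\PGL_n(\CC)$-connections induced by those of Thm.~\ref{thm:counterexample} have Zariski-dense monodromy, so they satisfy~(H), and they are never semistable.
They have $(g;p_1) = (1;1)$.
\end{remark}

\section*{Outlook}

Thm.~\ref{thm:counterexample} disproves $(\ast)$ in the irregular case, but we have not classified the exceptions within the range~\eqref{eq:range}.
In particular we do not know whether any of them has genus at least two.
The symmetry used in \S~\ref{sec:genus_one} is unavailable there, since a general pointed curve of genus at least two has no automorphisms.

Our positive results also use~(H), which is stronger than the irreducibility of the connection itself.
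It enters the main estimate only through Lem.~\ref{lem:components}, and it would be interesting to find the corresponding estimate when the differential Galois group is a proper subgroup of maximal rank.

\appendix

\section{Background}
\label{sec:background}

For $G$ simple, a $G$-bundle $E$ is \emph{stable} (resp.\ \emph{semistable}) if, for every reduction to a maximal proper parabolic subgroup, the associated bundle with fibre $\fg/\fp$ has positive (resp.\ nonnegative) degree~\cite{Ram}.
A vector bundle is (semi)stable if and only if its projectivisation is.
We use the following facts.

\begin{enumerate}
\item[(F1)] In a holomorphic family of bundles on compact Riemann surfaces, the nonsemistable and the nonstable members form closed analytic subsets of the base.

\item[(F2)] A stable vector bundle on an elliptic curve has coprime rank and degree, by Atiyah's classification~\cite{Ati}.

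\item[(F3)] (Malgrange--Sibuya, cf.~\cite[Part~I]{BV}.)
Cover a punctured disc by two open sectors, and let $\gamma$ be an invertible holomorphic matrix on their intersection, asymptotic to the identity to all orders.
After slightly shrinking the openings, and shrinking the radius, one has $\gamma = F'F^{-1}$ for invertible holomorphic matrices $F$ and $F'$ on the two sectors, with a common asymptotic expansion in $1 + z\Mat_n(\CC[\![z]\!])$.

\item[(F4)] A $G$-bundle $E$ is semistable if and only if $\ad E$ is.
If it is not, there is a reduction to a proper parabolic subgroup whose adjoint bundle is the part of nonnegative slopes in the Harder--Narasimhan filtration of $\ad E$ (cf.~\cite[\S~10]{AB}).
\end{enumerate}

\section{Postponed proofs}
\label{sec:postponed}

\begin{proof}[Proof of Lem.~\ref{lem:dense}]
Write $n = 2k$ and $\CC^n = \CC^k \otimes \CC^2$, where $\omega$ is the product of the standard symmetric form and of the determinant.
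The $\omega$-adjoint of a matrix with $2 \times 2$ blocks $C_{ij}$ has as $(i,j)$-block the adjugate of $C_{ji}$.
Set
\[
\mathbf i = \begin{pmatrix} \ii & 0 \\ 0 & -\ii \end{pmatrix} \, , \qquad \mathbf j = \begin{pmatrix} 0 & 1 \\ -1 & 0 \end{pmatrix} \, ,
\]
and let $C$ be the matrix whose nonzero blocks are
\[
C_{1j} = C_{j1} = 1 \quad (2 \leq j \leq k) \, , \qquad C_{23} = -C_{32} = \mathbf i \, , \qquad C_{24} = -C_{42} = \mathbf j \, .
\]
It is both $\omega$-self-adjoint and Hermitian.
Take $M_2 = e^C$, and $M_1 = \diag(\lambda_1,\dots,\lambda_k) \otimes 1$ with distinct prime numbers $\lambda_i$.
Both are $\omega$-self-adjoint.

Let $H$ be the Zariski closure of the group they generate.
It contains the torus of all invertible matrices $\diag(t_1,\dots,t_k) \otimes 1$, as the $\lambda_i$ are multiplicatively independent.
Its Lie algebra $\mathfrak h$ contains $C$, since $C$ is diagonalisable with real eigenvalues.
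Taking weight components for the torus, $\mathfrak h$ contains each $e_{ij} \otimes C_{ij}$, where the $e_{ij}$ are the matrix units.

The elements $e_{1j} \otimes 1$ and $e_{j1} \otimes 1$ generate $\mathfrak{sl}_k \otimes 1$.
Acting with this subalgebra we obtain $\mathfrak{sl}_k \otimes \mathbf i$ and $\mathfrak{sl}_k \otimes \mathbf j$, and then $\mathfrak{sl}_k \otimes \mathbf{ij}$ from
\[
[e_{12} \otimes \mathbf i,e_{23} \otimes \mathbf j] = e_{13} \otimes \mathbf{ij} \, .
\]
So $\mathfrak h$ contains all off-diagonal blocks, which generate $\mathfrak{sl}_n$.
As $H$ contains the scalars, $H = \GL_n(\CC)$.
\end{proof}

\begin{proof}[Proof of Lem.~\ref{lem:triangular}]
Let $\beta$ be the form, and use induction on the dimension, the case of dimension one being clear.
The nonzero quadratic form $s \mapsto \beta(s,s)$ vanishes identically on at most two hyperplanes.
So for a general vector $y_1$ we have $\beta(y_1,y_1) \neq 0$, and $\beta$ is not alternating on the hyperplane $\{ s \mid \beta(s,y_1) = 0 \}$.
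Rescale so that $\beta(y_1,y_1) = 1$.
The hyperplane is complementary to $y_1$, and the Gram matrix of this decomposition is block upper triangular.
Hence $\beta$ is nondegenerate on the hyperplane, and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Lem.~\ref{lem:reductions}]
Each single bundle has a reduction with the stated properties.
If it is not semistable, take the one in~(F4): all the Harder--Narasimhan slopes of $\mathcal N_t$ are negative.
If it is semistable but not stable, take one with $\deg \mathcal N_t = 0$.
Then $\mathcal N_t$ is a degree-zero quotient of the semistable degree-zero bundle $\ad E_t$, so it is semistable.

Reductions to a parabolic subgroup $P$ are sections of $E_t/P$.
After shrinking $Z$ these manifolds form a projective family, so their sections are parametrised by an open subspace of the relative Hilbert space, which is second countable.
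Take the disjoint union over the finitely many conjugacy classes of proper parabolic subgroups.
The conditions on $\mathcal N_t$ define an open subspace, which surjects onto $Z$ by the previous paragraph.
It is a countable union of manifolds, so by Sard's theorem one of them submerses onto $Z$ at some point.
A local holomorphic section through that point is the required reduction.
\end{proof}

\begin{thebibliography}{BHH21}

\bibitem[Ati57]{Ati}
M.~F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem[AB83]{AB}
M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem[BV89]{BV}
D.~G. Babbitt and V.~S. Varadarajan, \emph{Local moduli for meromorphic differential equations}, Ast\'erisque \textbf{169--170} (1989).

\bibitem[BB85]{BB}
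D.~Bertrand and F.~Beukers, \emph{\'Equations diff\'erentielles lin\'eaires et majorations de multiplicit\'es}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 181--192.

\bibitem[BHH16]{BHH1}
I.~Biswas, V.~Heu, and J.~Hurtubise, \emph{Isomonodromic deformations of logarithmic connections and stability}, Math. Ann. \textbf{366} (2016), 121--140.

\bibitem[BHH21]{BHH2}
I.~Biswas, V.~Heu, and J.~Hurtubise, \emph{Isomonodromic deformations of irregular connections and stability of bundles}, Comm. Anal. Geom. \textbf{29} (2021), 1--18; arXiv:1608.00780.

\bibitem[Boa01]{Boa1}
P.~Boalch, \emph{Symplectic manifolds and isomonodromic deformations}, Adv. Math. \textbf{163} (2001), 137--205.

\bibitem[Boa02]{Boa2}
P.~Boalch, \emph{$G$-bundles, isomonodromy, and quantum Weyl groups}, Int. Math. Res. Not. (2002), no.~22, 1129--1166.

\bibitem[Bol90]{Bol}
A.~A. Bolibruch, \emph{The Riemann--Hilbert problem}, Russian Math. Surveys \textbf{45} (1990), no.~2, 1--58.

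\bibitem[Dub96]{Dub}
B.~Dubrovin, \emph{Geometry of 2D topological field theories}, Integrable systems and quantum groups, Lecture Notes in Math., vol. 1620, Springer, 1996, pp.~120--348.

\bibitem[Heu09]{Heu}
V.~Heu, \emph{Stability of rank 2 vector bundles along isomonodromic deformations}, Math. Ann. \textbf{344} (2009), 463--490.

\bibitem[JMU81]{JMU}
M.~Jimbo, T.~Miwa, and K.~Ueno, \emph{Monodromy preserving deformation of linear ordinary differential equations with rational coefficients. I}, Phys. D \textbf{2} (1981), 306--352.

\bibitem[Kri77]{Kri}
I.~M. Krichever, \emph{Methods of algebraic geometry in the theory of non-linear equations}, Russian Math. Surveys \textbf{32} (1977), no.~6, 185--213.

\bibitem[LL24]{LL}
A.~Landesman and D.~Litt, \emph{Geometric local systems on very general curves and isomonodromy}, J. Amer. Math. Soc. \textbf{37} (2024), 683--729.

\bibitem[Mal83]{Mal}
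B.~Malgrange, \emph{Sur les d\'eformations isomonodromiques. II. Singularit\'es irr\'eguli\`eres}, Mathematics and physics (Paris, 1979/1982), Progr. Math., vol.~37, Birkh\"auser, 1983, pp.~427--438.

\bibitem[Nak91]{Nak}
A.~Nakayashiki, \emph{Structure of Baker--Akhiezer modules of principally polarized abelian varieties, commuting partial differential operators and associated integrable systems}, Duke Math. J. \textbf{62} (1991), 315--358.

\bibitem[Ram75]{Ram}
A.~Ramanathan, \emph{Stable principal bundles on a compact Riemann surface}, Math. Ann. \textbf{213} (1975), 129--152.

\bibitem[RC26]{RC}
A.~Ramirez-Cote, \emph{Stabilizing parabolic vector bundles}, 2026, arXiv:2611.19219.

\bibitem[Zel19]{Zel}
H.~Zelaci, \emph{Moduli spaces of anti-invariant vector bundles and twisted conformal blocks}, Math. Res. Lett. \textbf{26} (2019), 1849--1875.

\end{thebibliography}

\end{document}
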